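# Kähler structures on compact homogeneous manifolds of arbitrary Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa determined which compact homogeneous spaces of solvable Lie groups admit a Kähler structure. We remove the solvability assumption. A compact homogeneous space of any connected Lie group admits a Kähler structure if and only if it is diffeomorphic to the product of a flag manifold and a flat Kähler solvmanifold. No invariance is assumed, and it suffices that the space be homotopy equivalent to a compact Kähler manifold. In particular, we prove Hasegawa's 2008 conjecture on homogeneous spaces of reductive groups. The main tool is a splitting theorem for solvable normal subgroups of aspherical Kähler groups.

## 1. Introduction

Manifolds are smooth and connected. A manifold is *homogeneous* if a connected real Lie group acts on it smoothly and transitively. It is a *solvmanifold* if that group can be chosen solvable. A *Kähler structure* is a complex structure together with a Kähler metric. Neither is assumed to be invariant in any sense.

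### Previous results

- **Solvable groups.** Hasegawa [H2] proved that a compact solvmanifold admits a Kähler structure if and only if it is a finite quotient of a complex torus that is a complex torus bundle over a complex torus. This builds on the nilpotent case [BG, H1] and on Arapura–Nori [AN].
- **Solvable fundamental groups.** Baues and Cortés [BC] showed that a compact aspherical Kähler manifold with virtually solvable fundamental group is a finite quotient of a complex torus. Delzant [D] showed that all solvable Kähler groups are virtually nilpotent.
- **Compact semisimple groups.** Their homogeneous spaces admitting Kähler structures are the flag manifolds (Borel [Bo]; see [H3, Theorem 6]).
- **Invariant complex structures.** A compact Kähler manifold with a transitive *holomorphic* action is the product of a torus and a flag manifold (Borel–Remmert [BR]). Recent Kähler criteria for compact quotients of Lie groups, such as that of Cao–Chen [CC], also assume an invariant complex structure.

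Hasegawa [H3, Conjecture 3] conjectured that a compact homogeneous manifold of a reductive Lie group admits a Kähler structure if and only if it is the product of a complex torus and a flag manifold.

### New results

A *flag manifold* is a coadjoint orbit of a compact connected Lie group, possibly a point. It is simply connected and Kähler.

For a continuous homomorphism $\varphi:\mathbb C^k\to U(1)^l$, with $k,l\ge0$, put $G_\varphi=\mathbb C^l\rtimes_\varphi\mathbb C^k$. This solvable group acts simply transitively on $\mathbb C^{l+k}$ by the holomorphic isometries
$$(z,w)\cdot(z',w')=(z+\varphi(w)z',\ w+w').$$
So for every cocompact lattice $\Gamma\subset G_\varphi$, the solvmanifold $\Gamma\backslash G_\varphi$ is flat Kähler. These are Hasegawa's models.

**Theorem A.** *For a compact homogeneous manifold $M$, the following are equivalent.*

(a) *$M$ admits a Kähler structure.*

(b) *$M$ is homotopy equivalent to a compact Kähler manifold.*

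(c) *$M$ is diffeomorphic to $F\times(\Gamma\backslash G_\varphi)$, with $F$ a flag manifold and $\Gamma\subset G_\varphi$ as above.*

No finite cover is needed in (c). The diffeomorphism cannot in general be made biholomorphic: the second Hirzebruch surface is diffeomorphic to $S^2\times S^2$.

**Corollary B.** *Let $G$ be a connected Lie group and $H$ a closed cocompact subgroup.*

1. *If the Lie algebra of $G$ is reductive, then $G/H$ admits a Kähler structure if and only if it is diffeomorphic to the product of a flag manifold and a complex torus. Thus Hasegawa's conjecture holds.*
2. *If $H$ is discrete and $G$ is not solvable, then $G/H$ is not homotopy equivalent to a compact Kähler manifold.*

The second theorem treats solvable normal subgroups of groups that need not be solvable. Write $\operatorname{hd}$ for the homological dimension of a group over $\mathbb Q$.

**Theorem C.** *Let $N$ be a closed aspherical manifold with fundamental group $\Gamma$. Suppose that $F\times N$ is homotopy equivalent to a compact Kähler manifold, for some closed simply connected manifold $F$ (for example, a point). Let $R$ be a virtually solvable normal subgroup of $\Gamma$ with $\operatorname{hd}(\Gamma/R)<\infty$. Then:*

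1. *$R$ has a finite-index subgroup $A\cong\mathbb Z^r$ that is normal in $\Gamma$;*
2. *the $\Gamma$-module $A\otimes\mathbb Q$ is semisimple;*
3. *$\Gamma$ has a finite-index subgroup of the form $A\rtimes Q$.*

The case where $F$ is a point and $R=\Gamma$ is the group-theoretic core of the theorems of Hasegawa and Baues–Cortés. Asphericity cannot be dropped, by Campana's nilpotent examples [C]. I do not know whether the condition on $\Gamma/R$ can be dropped. It holds automatically in the next two situations.

**Corollary D.** *Let $N$ be a closed aspherical manifold homotopy equivalent to a compact Kähler manifold.*

1. *If $N$ is a smooth fibre bundle over a closed aspherical manifold, with fibre a solvmanifold, then the fibre is diffeomorphic to a flat manifold. The bundle is not assumed holomorphic.*
2. *If $\pi_1(N)$ is linear over $\mathbb C$, the conclusions of Theorem C hold for all its virtually solvable normal subgroups.*

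To my knowledge, Theorems A and C and both corollaries are new.

### Sources of the methods

The Lefschetz argument of §3 descends from Benson–Gordon [BG] and Lupton–Oprea [LO]. Lefschetz properties with local coefficients were studied for solvmanifolds by Kasuya [K]. The use of jump loci follows the idea of Arapura–Nori [AN]. Section 4 uses an argument of Blanchard [Bl]. Studying a compact homogeneous space through the orbits of a maximal compact subgroup and the aspherical orbit space is Gorbatsevich's approach (see [GO]).

## 2. Quoted results

Besides textbook Lie theory, algebraic topology, Hodge theory and the Bieberbach theorems, we use the following.

**(T1)** (Simpson [S, Lemma 2.6], using Corlette's harmonic metrics.) Let $X$ be a compact Kähler manifold of complex dimension $n$, with Kähler class $\kappa$. For every semisimple real or complex local system $W$, the map $\kappa^j:H^{n-j}(X;W)\to H^{n+j}(X;W)$ is an isomorphism.

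**(T2)** (Wang [W].) For $X$ compact Kähler, the set of $\psi\in\operatorname{Hom}(\pi_1X,\mathbb C^*)$ with $H^i(X;\mathbb C_\psi)\ne0$ is a finite union of translates of connected subtori by characters of finite order.

**(T3)** (Stammbach [St].) For a solvable group, $\operatorname{hd}$ equals the Hirsch length. The same then holds for virtually solvable groups.

**(T4)** (Mostow [M]; see also [GO].) Let $H_0$ be a closed connected subgroup of a connected Lie group $G$. Let $L\subset K$ be maximal compact subgroups of $H_0$ and $G$ respectively. Then $G/H_0$ is $K$-equivariantly diffeomorphic to $K\times_LV$ for a real representation $V$ of $L$.

**(T5)** (Borel–Tits [BT, 9.3].) Let $\mathbf D$ be a real algebraic subgroup of a connected semisimple real algebraic group $\mathbf S$. If $\mathbf S(\mathbb R)/\mathbf D(\mathbb R)$ is compact, then $\mathbf D$ contains a maximal connected $\mathbb R$-split solvable subgroup of $\mathbf S$.

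**(T6)** (Auslander; see [R, Theorem 8.24].) Let $E$ be a closed connected solvable normal subgroup of a Lie group $G$. Let $H\subset G$ be a closed subgroup with solvable identity component. Then the closure of the image of $H$ in $G/E$ has solvable identity component.

**(T7)** (Farrell–Jones, Wilking, Baues; see [Ba].) Compact infra-solvmanifolds with isomorphic fundamental groups are diffeomorphic. This class contains all compact manifolds $H\backslash Y$, where $Y$ is a simply connected solvable Lie group, $\Theta\subset\operatorname{Aut}(Y)$ is finite, and $H\subset Y\rtimes\Theta$ is closed and torsion-free. In particular, it contains compact solvmanifolds and compact flat manifolds.

## 3. Proof of Theorem C

Let $X\simeq F\times N$ be compact Kähler, of complex dimension $n$. We may assume that $N$ is not a point. The group $\Gamma$ is finitely generated and torsion-free, and we identify its cohomology with that of $N$.

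Replace $R$ by its largest solvable normal subgroup, which is characteristic and of finite index. So we may assume that $R$ is solvable.

**Lemma 1.** *The manifold $N$ is orientable of even dimension $2d$. There is $\omega\in H^2(\Gamma;\mathbb R)$ with $\omega^d\neq0$ such that*
$$\omega^{d-1}:H^1(\Gamma;W)\to H^{2d-1}(\Gamma;W)$$
*is injective for every finite-dimensional semisimple real $\Gamma$-module $W$.*

*Proof.* Since $F$ is simply connected, the Kähler class is $\kappa=\omega_F+\omega$, with $\omega_F\in H^2(F;\mathbb R)$ and $\omega\in H^2(N;\mathbb R)$. From $\kappa^n\ne0$ we get $\dim N=2d$, $\dim F=2(n-d)$ and $\omega^d\ne0$. The class $\kappa^{n-1}$ is a multiple of $\omega^{d-1}$, because $\omega_F^{\,n-d+1}=0$. Now apply (T1). ∎

Let $A\subset R$ be abelian and normal in $\Gamma$. Put $V=A\otimes\mathbb Q$ and $r=\dim V$. Then $A$ embeds in $V$, we have $r\le 2d$, and $H_j(A;\mathbb Q)=\Lambda^jV$.

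**Lemma 2.** $\operatorname{hd}(\Gamma/A)\le 2d-r$.

*Proof.* By (T3), $R$ has finite Hirsch length, so $\operatorname{hd}(R/A)<\infty$. Hence $q=\operatorname{hd}(\Gamma/A)\le\operatorname{hd}(R/A)+\operatorname{hd}(\Gamma/R)$ is finite.

Choose a $\mathbb Q[\Gamma/A]$-module $W$ with $H_q(\Gamma/A;W)\ne0$. The corner term of the Hochschild–Serre spectral sequence gives
$$H_{q+r}\big(\Gamma;W\otimes(\Lambda^rV)^*\big)\cong H_q(\Gamma/A;W)\ne0 .$$
So $q+r\le2d$. ∎

The next lemma is the key step.

**Lemma 3.** *If $V$ is a simple $\mathbb Q\Gamma$-module, there is a 1-cocycle $a:\Gamma\to V$ whose restriction to $A$ is the inclusion.*

*Proof.* Put $U=V\otimes\mathbb R$. Form $\Pi=A\rtimes\Gamma$, with $\Gamma$ acting by conjugation. Consider the homomorphisms
$$p(b,\gamma)=\gamma,\qquad \mu(b,\gamma)=b\gamma,\qquad s(\gamma)=(1,\gamma),\qquad \phi(b,\gamma)=(b^2,\gamma).$$
They satisfy $ps=\mu s=\mathrm{id}$, $p\phi=p$ and $\phi s=s$.

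*Weights.* Let $W$ be $\mathbb R$ or $U$. Since $A$ acts trivially on $W$, its pullbacks by $p$ and by $\mu$ agree. The spectral sequence of $p$ has
$$E_2^{i,j}=H^i(\Gamma;\Lambda^jU^*\otimes W),$$
and $\phi$ acts on this term by $2^j$. Therefore it degenerates (this is Lieberman's trick), and the eigenspaces of $\phi^*$ give a decomposition
$$H^k(\Pi;W)=\bigoplus_j H^{k-j}(\Gamma;\Lambda^jU^*\otimes W).$$
It is compatible with cup products, up to the usual signs. We call $j$ the weight.

For $x\in H^k(\Gamma;W)$, let $x_j$ be the weight $j$ component of $\mu^*x$. The map $s^*$ kills positive weights, so $x_0=x$. The component $x_k$ is the restriction of $x$ to $A$.

*The class $\omega_1\in H^1(\Gamma;U^*)$ is nonzero.* Suppose that $\omega_1=0$. Let $\beta$ be the restriction of $\omega$ to $A$, viewed as an alternating form on $U$. On $A\times A\subset\Pi$, the class $\mu^*\omega$ restricts to the form
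$$\big((u,v),(u',v')\big)\mapsto\beta(u+v,u'+v').$$
Its weight one part is $\beta(u,v')+\beta(v,u')$. Hence $\beta=0$.

So $\omega$ has filtration at least one in the spectral sequence of $A\to\Gamma\to\Gamma/A$. Let
$$\eta\in E_\infty^{1,1}\subset H^1(\Gamma/A;U^*)$$
be its image. The map $\mu$ is a morphism from the extension $A\to\Pi\xrightarrow{p}\Gamma$ to the extension $A\to\Gamma\to\Gamma/A$. It is the identity on $A$ and induces the projection $\Gamma\to\Gamma/A$. By naturality, $\omega_1$ is the inflation of $\eta$.

Inflation is injective in degree one, so $\eta=0$. Thus $\omega$ is inflated from $H^2(\Gamma/A;\mathbb R)$. But $H^{2d}(\Gamma/A;\mathbb R)=0$ by Lemma 2. Hence $\omega^d=0$, a contradiction.

*Construction of the cocycle.* The real module $U^*$ is semisimple. By Lemma 1, the class $\xi=\omega^{d-1}\omega_1\in H^{2d-1}(\Gamma;U^*)$ is nonzero. By Poincaré duality, there is $\alpha\in H^1(\Gamma;U)$ with $\alpha\cup\xi\ne0$.

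For degree reasons, $\alpha\cup\omega^d=0$. Apply $\mu^*$ and take the weight one component:
$$\alpha_1\cup\omega^d\ \pm\ d\cdot(\alpha\cup\xi)=0\quad\text{in }H^{2d}(\Gamma;U^*\otimes U).$$
Thus $\alpha_1=\alpha|_A$ is nonzero.

As $\Gamma$ is finitely generated, $H^1(\Gamma;U)=H^1(\Gamma;V)\otimes\mathbb R$. So some rational cocycle $a':\Gamma\to V$ has nonzero restriction to $A$. This restriction extends to a $\Gamma$-endomorphism $f$ of $V$, which is invertible by Schur's lemma. Take $a=f^{-1}\circ a'$. ∎

**Lemma 4.** *Let $A\subset R$ be any abelian normal subgroup of $\Gamma$. Then:*

(i) *$V$ is semisimple, and the inclusion $A\to V$ extends to a cocycle $a:\Gamma\to V$;*

(ii) *$\Gamma$ has a finite-index subgroup $\Gamma_0=A\rtimes Q$;*

(iii) *$A$ is finitely generated.*

*Proof.* (i) For each simple submodule $V'\subset V$, apply Lemma 3 to $A\cap V'$. This gives a cocycle $\Gamma\to V'$. Since $A$ acts trivially on $V'$, its restriction to $A$ extends to a $\Gamma$-map $V\to V'$, which is the identity on $V'$.

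The common kernel of these maps contains no simple submodule, so it is zero. Finitely many of them therefore embed $V$ in a semisimple module $\bigoplus V_i'$. Thus $V$ is semisimple and the embedding has an equivariant left inverse. Compose the corresponding cocycle $\Gamma\to\bigoplus V'_i$ with that left inverse.

(ii) Choose $m\geq 1$ so that $a$ sends a finite generating set of $\Gamma$ into the submodule $\frac1mA$. Then $a(\Gamma)\subset\frac1mA$. The set $\frac1mA/A$ is finite, because $A$ is torsion-free of finite rank. The group $\Gamma$ acts on it by $v\mapsto\gamma v+a(\gamma)$. Hence the stabilizer $\Gamma_0=a^{-1}(A)$ of $0$ has finite index.

The subgroup $Q=a^{-1}(0)$ meets $A$ trivially. If $\gamma\in\Gamma_0$ and $b=a(\gamma)$, then $b^{-1}\gamma\in Q$. So $\Gamma_0=A\rtimes Q$.

(iii) For a prime $\ell$, let $\phi_\ell$ be the endomorphism of $\Gamma_0$ that is multiplication by $\ell$ on $A$ and the identity on $Q$. It is injective, with image of finite index $[A:\ell A]$. Since $\Gamma_0$ is the fundamental group of a closed oriented aspherical manifold, $\phi_\ell$ acts on $H_{2d}(\Gamma_0;\mathbb Q)=\mathbb Q$ by $\pm[A:\ell A]$.

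On the other hand, $Q$ embeds in $\Gamma/A$, so Lemma 2 gives
$$H_{2d}(\Gamma_0;\mathbb Q)=H_{2d-r}(Q;\Lambda^rV).$$
On this group $\phi_\ell$ acts by $\ell^r$. Therefore
$$[A:\ell A]=\ell^r\quad\text{for every prime }\ell. \tag{1}$$

Choose a basis of $V$ inside $A$. As $\Gamma$ is finitely generated, all the affine maps $v\mapsto\gamma v+a(\gamma)$ have coefficients in one ring $\mathbb Z[1/m']$. So $\mathbb Z^r\subset A\subset\mathbb Z[1/m']^r$. Hence $A/\mathbb Z^r$ is the direct sum of a finite group and groups $(\mathbb Z/\ell^\infty)^{s_\ell}$ with $\ell\mid m'$. The snake lemma gives $[A:\ell A]=\ell^{\,r-s_\ell}$. By (1) every $s_\ell$ is zero, so $A$ is finitely generated. ∎

**End of the proof of Theorem C.** By Zorn's lemma, choose $A$ maximal among the abelian subgroups of $R$ that are normal in $\Gamma$. By Lemma 4, it remains to prove that $R/A$ is finite.

*The group $A$ is its own centralizer in $R$.* Otherwise, let $D/A$ be the last nontrivial term of the derived series of $C_R(A)/A$. Then $D$ is normal in $\Gamma$, and $[D,D]\subset A$. Since $D$ acts trivially on $V$, the cocycle $a$ is a homomorphism on $D$, so it kills $[D,D]$. But $a$ is injective on $A$. Hence $D$ is abelian, contradicting maximality.

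Thus the representation $\rho:\Gamma\to GL(V_{\mathbb C})$ is faithful on $R/A$. It is semisimple, so the identity component $\mathbf G^0$ of the Zariski closure of $\rho(\Gamma)$ is reductive. Put
$$\Gamma_1=\rho^{-1}(\mathbf G^0),\qquad R_1=R\cap\rho^{-1}(\text{centre of }\mathbf G^0).$$
The identity component of the Zariski closure of $\rho(R)$ is connected, solvable and normal in $\mathbf G^0$, hence central. So $R_1$ has finite index in $R$. Also, $R_1$ is normal in $\Gamma_1$, and $R_1/A$ is abelian.

Decompose $V_{\mathbb C}$ into simple $\Gamma_1$-modules. Let $W$ be a summand, of dimension $k$. The group $R_1$ acts on $W$ by a scalar character $\lambda$. It suffices to show that each such $\lambda$ has finite order.

Let $\alpha\in H^1(\Gamma_1;W)$ be the projection of the class of $a$. Its cup power $\alpha^k\in H^k(\Gamma_1;\Lambda^kW)$ restricts on $A$ to a nonzero multiple of the natural map $\Lambda^kA\to\Lambda^kW$. That map is nonzero, since the image of $A$ spans $W$. Hence the character $\chi=\det W$ belongs to
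$$\Sigma=\{\psi\in\operatorname{Hom}(\Gamma_1,\mathbb C^*):H^*(\Gamma_1;\mathbb C_\psi)\ne0\}.$$
Apply (T2) to the finite cover of $X$ with group $\Gamma_1$. By the Künneth formula, the union of its jump loci is $\Sigma$. So $\chi$ lies in a connected subset of $\Sigma$ containing a character $\tau$ of finite order.

Now let $\psi\in\Sigma$. Two applications of Hochschild–Serre give
$$H^*\big(R_1/A;H^*(A;\mathbb C_\psi)\big)\neq0 .$$
An abelian group has zero cohomology with coefficients in a nontrivial character. It follows first that $\psi|_A=1$, and then that $\psi|_{R_1}$ is one of the finitely many characters of $R_1$ occurring in $\Lambda^*V_{\mathbb C}$.

Restriction to $R_1$ is therefore constant on connected subsets of $\Sigma$. Hence $\lambda^k=\chi|_{R_1}=\tau|_{R_1}$ has finite order. ∎

## 4. Splitting off the flag manifold

**Proposition 5.** *Let $M=G/H$ be compact, with $G$ connected and simply connected. Suppose that $M$ is homotopy equivalent to a compact Kähler manifold. Then $M$ is diffeomorphic to $F\times N$, where $F$ is a flag manifold and $N$ is a closed aspherical manifold with a transitive action of a contractible Lie group $G'$.*

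*If $G$ is reductive, so is $G'$. If $H$ is discrete, then $G'=G$ and $N=M$.*

*Proof.* Write $\dim M=2n$, and let $\omega\in H^2(M;\mathbb R)$ correspond to a Kähler class. Let $K$ be a maximal compact subgroup of $G$. It is simply connected, hence semisimple. Let $T$ be a maximal torus of $K$.

**Step 1: $T$ has a fixed point.** We use Blanchard's argument on the real spectral sequence of the Borel fibration $M\to M_K\to BK$.

Suppose that $d_s$ is its first nonzero differential. Then $s\ge4$, because $H^i(BK;\mathbb R)=0$ for $0<i<4$. With respect to a basis of $H^s(BK;\mathbb R)$, the components of $d_s$ are derivations $\delta$ of $H^*(M;\mathbb R)$ of degree $1-s$. Thus $\delta\omega=0$.

If $x\in H^{n-j}(M;\mathbb R)$ is primitive, then $\omega^{j+1}x=0$, so $\omega^{j+1}\delta x=0$. Since $\deg\delta x\le n-j-1$, hard Lefschetz gives $\delta x=0$. The primitive classes and $\omega$ generate the cohomology ring, so $d_s=0$, a contradiction.

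Hence $H_K^*(M)\to H^*(M)$ is onto, and so is $H_T^*(M)\to H^*(M)$. By Leray–Hirsch, $H_T^*(M)$ is a nonzero free $H^*(BT)$-module. By the localization theorem, $M^T\ne\emptyset$.

**Step 2: the universal cover is a product.** Take the base point in $M^T$. Then $T$ lies in the identity component $H_0$ of $H$. Choose a maximal compact subgroup $L$ of $H_0$ containing $T$, and replace $K$ by a maximal compact subgroup of $G$ containing $L$. Then $L$ is connected and $T$ is still a maximal torus of $K$. So $F=K/L$ is simply connected, has even dimension $2f$, and has finitely many $T$-fixed points.

The universal cover of $M$ is $\widetilde M=G/H_0$. The deck group $\Gamma=H/H_0$ commutes with $G$. By (T4), $\widetilde M=K\times_LV$.

The fixed set $\widetilde M^T$ is the preimage of $M^T$, as $T$ is connected. It is a finite union of vector spaces, one over each point of $F^T$. Let $\Gamma'\subset\Gamma$ be the finite-index subgroup preserving the component $V^T$ over the base point. Then $V^T/\Gamma'$ is a component of $M^T$. So it is a closed aspherical manifold of dimension $e=\dim V^T$, with fundamental group $\Gamma'$.

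Consider the spectral sequence
$$H^i\big(\Gamma';H^j(\widetilde M;\mathbb F_2)\big)\Longrightarrow H^{i+j}(\widetilde M/\Gamma';\mathbb F_2).$$
Since $\widetilde M\simeq F$, it vanishes for $i>e$ and for $j>2f$. Its corner term at $(e,2f)$ is $\mathbb F_2$. As $\widetilde M/\Gamma'$ is a closed manifold, $\dim M=e+2f$.

Hence $V=V^T$. The conjugates of $T$ cover $L$, so $L$ acts trivially on $V$. Thus $\widetilde M=F\times V$, with $K$ acting only on $F$.

**Step 3: the product descends to $M$.** The $K$-equivariant self-maps of $F$ form the group $N_K(L)/L$. It is finite, being a subset of $F^T$. Since $V$ is connected, each $\gamma\in\Gamma$ acts by
$$\gamma(x,v)=(w_\gamma(x),\bar\gamma(v)),$$
where $w_\gamma$ belongs to this finite group.

So a finite cover of $M$ has the form $F\times N'$, and $\omega^n$ is nonzero on it. By the Künneth formula, the pullback $\omega_F\in H^2(\widetilde M;\mathbb R)=H^2(F;\mathbb R)$ of $\omega$ satisfies $\omega_F^f\ne0$. This class is fixed by every $w_\gamma$.

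There are no nonzero $K$-invariant 1-forms on $F$, because $(\mathfrak k/\mathfrak l)^T=0$. By averaging, $\omega_F$ has a unique $K$-invariant representative $\sigma$. The invariant form $\sigma^f$ is nonzero, so $\sigma$ is symplectic. By uniqueness, $w_\gamma^*\sigma=\sigma$.

As $K$ is semisimple, $(F,\sigma)$ has a unique equivariant moment map $\nu:F\to\mathfrak k^*$. By transitivity, $\nu$ is a covering of a coadjoint orbit. That orbit is simply connected, so $\nu$ is injective and $F$ is a flag manifold. Uniqueness gives $\nu\circ w_\gamma=\nu$, so $w_\gamma=\mathrm{id}$.

Therefore $M=F\times N$, where $N=V/\Gamma$ is closed and aspherical. We identify $N$ with the component of $M^T$ through the base point.

**Step 4: $N$ is homogeneous.** Let $Z$ be the identity component of the centralizer of $T$ in $G$. It preserves $N$. For $y\in N$, the surjection $\mathfrak g\to T_yM$ is $T$-equivariant, so it maps $\mathfrak g^T$ onto $(T_yM)^T=T_yN$. All $Z$-orbits in $N$ are thus open, and $G'=Z/T$ acts transitively on $N$.

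The preimage in $Z$ of a maximal compact subgroup of $G'$ is a compact connected group in which $T$ is a central maximal torus. So it equals $T$. Hence $G'$ is contractible.

If $\mathfrak g$ is reductive, so is the centralizer $\mathfrak g^T$ of the compact torus $T$, and so is $\mathfrak g^T/\mathfrak t$. If $H$ is discrete, then $T\subset H_0$ is trivial, so $K$ is trivial, $G'=G$ and $N=M$. ∎

## 5. The aspherical factor

**Proposition 6.** *Let a contractible Lie group $G$ act transitively on a closed aspherical manifold $N$. Suppose that $F\times N$ is homotopy equivalent to a compact Kähler manifold $X$, with $F$ closed and simply connected. Then $N$ is diffeomorphic to some $\Gamma\backslash G_\varphi$.*

We use the following observation.

$(*)$ *A virtually abelian group in which roots are unique is abelian.*

Indeed, given $x$ and $y$, there is $j\geq1$ with $x^jy^jx^{-j}=y^j$. Taking roots gives $x^jyx^{-j}=y$. So $y^{-1}x^jy=x^j$, and taking roots again gives $y^{-1}xy=x$.

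*Proof of Proposition 6.* The only contractible simple Lie group is $\widetilde{SL}_2(\mathbb R)$. The Levi decomposition therefore reads
$$G=E\rtimes\widetilde S,\qquad \widetilde S=\widetilde{SL}_2(\mathbb R)^m,$$
with $E$ simply connected and solvable. Delete simple factors of $\widetilde S$ as long as the remaining group is transitive. We may thus assume that no factor can be deleted.

Write $N=G/H$ and $\Gamma=\pi_1(N)=H/H_0$. Let $C\cong\mathbb Z^m$ be the centre of $\widetilde S$, and let
$$p:G\to S=\widetilde S/C=PSL_2(\mathbb R)^m$$
be the projection. Let $B\subset PSL_2(\mathbb R)$ be the upper triangular subgroup. It is connected and simply connected, and we identify it with its connected lift to $\widetilde{SL}_2(\mathbb R)$.

**Step 1: the position of $H$.** Let $D$ be the intersection of $S$ with the Zariski closure of $p(H)$ in $PGL_2^m$. It is cocompact in $S$. By (T5), after conjugation it contains $B^m$.

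A subalgebra of $\mathfrak{sl}_2^m$ containing $\mathfrak b^m$ is a product of copies of $\mathfrak{sl}_2$ and $\mathfrak b$. Moreover, $B$ is the normalizer of $\mathfrak b$. So, after reordering the factors,
$$D=S_1\times B^{m-k},\qquad S_1=PSL_2(\mathbb R)^k .$$

The subalgebra $p(\mathfrak h)$ is normalized by $p(H)$, hence by $D$. So its projection $\mathfrak s'$ to $\mathfrak s_1$ is an ideal, and
$$\mathfrak s'=[\mathfrak s_1,p(\mathfrak h)]\subset p(\mathfrak h).$$
Deleting the factors of $\mathfrak s'$ from $G$ therefore leaves a normal subgroup with an open orbit in $N$. By normality all its orbits are open, so it is transitive. Our minimality assumption gives $\mathfrak s'=0$.

Consequently $H_0$ is solvable and lies in the kernel of the projection $\tilde p_1:G\to\widetilde S_1$.

**Step 2: the image $\Lambda$ of $H$ in $S_1$ is a cocompact lattice.** Put $P=p^{-1}(D)$. Its identity component is $P_0=E\rtimes(\widetilde S_1\times B^{m-k})$, and $P=P_0C$. So $[H,H]\subset H\cap P_0$.

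Apply (T6) in $P_0$, with the solvable normal subgroup $E\rtimes B^{m-k}$. It shows that the closure $J'$ of $\tilde p_1(H\cap P_0)$ has solvable Lie algebra.

Let $C_1$ be the centre of $\widetilde S_1$, and let $J$ be the closure of $\tilde p_1(H)C_1$. Then $[J,J]\subset J'$, so the Lie algebra of $J$ is solvable. It is normalized by $\Lambda$, which is Zariski dense in $S_1$. Hence it is a solvable ideal of $\mathfrak s_1$, and so it is zero.

Thus $J$ is discrete, and so is $\Lambda=J/C_1$. It is cocompact because $G/H$ is compact.

**Step 3: $k=0$.** By Step 1, $\tilde p_1$ induces a homomorphism $\Gamma\to\widetilde S_1$, which lifts a surjection $\Gamma\to\Lambda$. The kernel $R$ of this surjection is a subquotient of the solvable group $p^{-1}(1\times B^{m-k})$. The lattice $\Lambda$ has finite virtual cohomological dimension. So Theorem C applies and gives a finite-index subgroup $A\rtimes Q\subset\Gamma$ with $[R:A]<\infty$.

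The group $Q\cap R$ is finite and torsion-free, hence trivial. So $Q$ maps isomorphically onto a torsion-free cocompact lattice in $S_1$, and this lattice lifts to $\widetilde S_1$.

Let $\widetilde K_1\cong\mathbb R^k$ be the preimage of $PSO(2)^k$ in $\widetilde S_1$. Consider the closed manifold
$$N_1=Q\backslash\widetilde S_1/\widetilde K_1=Q\backslash(\mathbb H^2)^k .$$
Its tangent bundle is associated with the principal $\mathbb R^k$-bundle $Q\backslash\widetilde S_1\to N_1$, so it is trivial. If $k>0$, this gives $\chi(N_1)=0$. But the Gauss–Bonnet–Chern integrand of $(\mathbb H^2)^k$ is a nonzero constant multiple of the volume form. Hence $k=0$.

We now have
$$H\subset P=P_0\rtimes C,\qquad P_0=E\rtimes B^m. \tag{2}$$
In particular, $\Gamma$ is solvable. By Theorem C with $R=\Gamma$, it is virtually abelian. Being finitely generated and torsion-free, it is the fundamental group of a compact flat manifold.

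**Step 4: $N$ is diffeomorphic to this flat manifold.** Let $\widetilde K\cong\mathbb R^m$ be the preimage of $PSO(2)^m$ in $\widetilde S$. It contains $C$. By the Iwasawa decomposition, multiplication $P_0\times\widetilde K\to G$ is a diffeomorphism.

Give $Y=P_0\times\widetilde K$ the direct product group structure. It is simply connected and solvable. For $u\in P_0$ and $c\in C$, left multiplication by $uc$ on $G$ becomes the following affine map of $Y$:
$$(v,t)\mapsto(u,c)\cdot\theta_c(v,t),\qquad\text{where }\theta_c(v,t)=(cvc^{-1},t).$$

The adjoint representation of $\widetilde S$ on $\mathfrak g$ factors through $SL_2(\mathbb R)^m$, as does every finite-dimensional representation of $\widetilde S$. So $\Theta=\{\theta_c:c\in C\}$ is finite.

This embeds $P$, which is torsion-free, as a closed subgroup of $Y\rtimes\Theta$. Thus $N\cong H\backslash G\cong H\backslash Y$ is an infra-solvmanifold, and (T7) applies.

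**Step 5: the kernel $\Gamma_*$ of $\Gamma\to H_1(\Gamma;\mathbb Z)/\mathrm{torsion}$ is abelian.** Let $U$ be the nilradical of $P_0$. Then $P_0/U$ is a vector group $\mathbb R^s$.

The group $C$ acts trivially on $P_0/U$. Indeed, $C$ centralizes $B^m$, the connected group $G$ acts trivially on $\mathfrak e/[\mathfrak g,\mathfrak e]$, and the nilpotent ideal $[\mathfrak g,\mathfrak e]$ lies in $\mathfrak u$. Hence $P/U\cong\mathbb R^s\times\mathbb Z^m$.

The image of $H_0$ in $P/U$ is a vector subspace, so $P/UH_0$ is torsion-free abelian. Therefore $\Gamma_*$ lies in the kernel of $\Gamma\to P/UH_0$. This kernel is the nilpotent group $(H\cap U)H_0/H_0$.

So $\Gamma_*$ is torsion-free nilpotent, and roots in it are unique. By $(*)$ it is abelian.

**Step 6: identification of the flat manifold.** Let $\Delta\subset\Gamma$ be the translation lattice, $\Phi=\Gamma/\Delta$ the holonomy group, and $V=\Delta\otimes\mathbb R$. By Step 4, $N\cong\Gamma\backslash V$. An abelian normal subgroup of a crystallographic group consists of translations, so $\Gamma_*\subset\Delta$.

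The group $\Phi$ acts holomorphically on the finite cover $X_\Delta$ of $X$ with fundamental group $\Delta$. The Hodge decomposition therefore gives a $\Phi$-invariant complex structure on $V=H_1(X_\Delta;\mathbb R)$.

Choose an invariant Hermitian metric. Write $V=V_1\oplus V_0$, where $V_0=V^\Phi$ and $V_1$ is its orthogonal complement. Both are complex subspaces. The action of $\Gamma$ has the form
$$\gamma(v_1,v_0)=\big(h(\gamma)v_1+t_1(\gamma),\ v_0+t_0(\gamma)\big),\qquad h(\gamma)\in U(V_1).$$

The map $t_0$ is a homomorphism. Its image is a lattice in $V_0$, because the projection $V\to V_0$ is averaging over $\Phi$ and so is rational with respect to $\Delta$. Since $b_1(\Gamma)=\dim_{\mathbb R}V_0$, we get $\ker t_0=\Gamma_*$. As $\Gamma_*\subset\Delta=\ker h$, the homomorphism $h$ factors through the lattice $t_0(\Gamma)$.

The image of $h$ is thus abelian, so it is diagonal in some unitary basis of $V_1\cong\mathbb C^l$. The resulting homomorphism $t_0(\Gamma)\to U(1)^l$ extends to a continuous homomorphism $\varphi:V_0\to U(1)^l$. Then $\Gamma$ is a subgroup of $G_\varphi=V_1\rtimes_\varphi V_0$, which acts simply transitively on $V$. Hence $N\cong\Gamma\backslash G_\varphi$. ∎

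## 6. Proofs of Theorem A and the corollaries

**Theorem A.** The implication (a)⇒(b) is trivial, and (c)⇒(a) holds because both factors are Kähler. For (b)⇒(c), replace the transitive group by its universal cover and apply Propositions 5 and 6. ∎

**Corollary B.** We may assume that $G$ is simply connected.

(1) A product of a flag manifold and a complex torus is Kähler. Conversely, suppose that $G/H$ is Kähler. By Proposition 5 it is $F\times N$, where $N$ is homogeneous under a contractible reductive group. Deleting simple factors preserves reductivity. We use the notation of §5 for this group.

The radical $E$ is now central, so $\Theta$ is trivial. Thus $H$ is a closed subgroup of
$$Y=E\times B^m\times\mathbb R^m .$$
This group is simply connected and completely solvable, meaning that every $\operatorname{ad}x$ has real eigenvalues. Such groups have bijective exponential map, so roots in them are unique.

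Since its eigenvalues are real, $\operatorname{ad}x$ is a polynomial in $e^{\operatorname{ad}x}$. So if $\exp x$ normalizes $\mathfrak h$, then so does $x$. The normalizer $N_Y(H_0)$ is therefore connected, and $N_Y(H_0)/H_0$ is again simply connected and completely solvable.

This last group contains the virtually abelian group $\Gamma=H/H_0$. By $(*)$, $\Gamma$ is abelian. The even-dimensional flat manifold $N$ is thus a torus.

(2) Suppose that $G/H$ is homotopy equivalent to a compact Kähler manifold. By Proposition 5, $G$ is contractible and $N=G/H$. In §5 no simple factor can be deleted, because $\dim G=\dim N$. So (2) gives an equivariant map
$$G/H\to G/P=(\mathbb{RP}^1)^m .$$
The cocompact discrete subgroup $H$ is a lattice, so $G/H$ carries an invariant probability measure. But $PSL_2(\mathbb R)$ preserves no probability measure on $\mathbb{RP}^1$. Hence $m=0$ and $G$ is solvable. ∎

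**Corollary D.** (1) The fundamental group of the fibre is a solvable normal subgroup of $\pi_1(N)$. The quotient is the fundamental group of the base, which has finite homological dimension. By Theorem C, the fibre has virtually abelian fundamental group. Now apply (T7).

(2) Let $R$ be virtually solvable and normal in $\Gamma=\pi_1(N)\subset GL_j(\mathbb C)$. Let $R'$ be the intersection of $\Gamma$ with the Zariski closure of $R$. It is virtually solvable and normal, and $\Gamma/R'$ is finitely generated and linear over $\mathbb C$.

A finitely generated unipotent subgroup of $\Gamma/R'$ has virtually solvable preimage in $\Gamma$. By (T3), its Hirsch length is therefore at most $\dim N$. Alperin and Shalen [AS] proved that a finitely generated complex linear group has finite virtual cohomological dimension whenever these Hirsch lengths are bounded. So $\operatorname{hd}(\Gamma/R')<\infty$.

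Also $\operatorname{hd}(R'/R)<\infty$ by (T3). Thus $\operatorname{hd}(\Gamma/R)<\infty$, and Theorem C applies. ∎

## References

[AN] D. Arapura, M. Nori, *Solvable fundamental groups of algebraic varieties and Kähler manifolds*, Compositio Math. 116 (1999), 173–188.

[AS] R. Alperin, P. Shalen, *Linear groups of finite cohomological dimension*, Invent. Math. 66 (1982), 89–98.

[Ba] O. Baues, *Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups*, Topology 43 (2004), 903–924.

[BC] O. Baues, V. Cortés, *Aspherical Kähler manifolds with solvable fundamental group*, Geom. Dedicata 122 (2006), 215–229.

[BG] C. Benson, C. Gordon, *Kähler and symplectic structures on nilmanifolds*, Topology 27 (1988), 513–518.

[Bl] A. Blanchard, *Sur les variétés analytiques complexes*, Ann. Sci. École Norm. Sup. 73 (1956), 157–202.

[Bo] A. Borel, *Kählerian coset spaces of semisimple Lie groups*, Proc. Nat. Acad. Sci. USA 40 (1954), 1147–1151.

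[BR] A. Borel, R. Remmert, *Über kompakte homogene Kählersche Mannigfaltigkeiten*, Math. Ann. 145 (1962), 429–439.

[BT] A. Borel, J. Tits, *Groupes réductifs*, Publ. Math. IHÉS 27 (1965).

[C] F. Campana, *Remarques sur les groupes de Kähler nilpotents*, Ann. Sci. École Norm. Sup. 28 (1995), 307–316.

[CC] K. Cao, S. Chen, *The Streets–Tian conjecture on compact homogeneous quotients*, arXiv:2610.25229.

[D] T. Delzant, *L'invariant de Bieri–Neumann–Strebel des groupes fondamentaux des variétés kählériennes*, Math. Ann. 348 (2010), 119–125.

[GO] V. Gorbatsevich, A. Onishchik, *Lie transformation groups*, in Lie Groups and Lie Algebras I, Encyclopaedia Math. Sci. 20, Springer, 1993.

[H1] K. Hasegawa, *Minimal models of nilmanifolds*, Proc. Amer. Math. Soc. 106 (1989), 65–71.

[H2] K. Hasegawa, *A note on compact solvmanifolds with Kähler structures*, Osaka J. Math. 43 (2006), 131–135; arXiv:math/0406227.

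[H3] K. Hasegawa, *Complex and Kähler structures on compact homogeneous manifolds – their existence, classification and moduli problem*, arXiv:0804.0738.

[K] H. Kasuya, *Minimal models, formality, and hard Lefschetz properties of solvmanifolds with local systems*, J. Differential Geom. 93 (2013).

[LO] G. Lupton, J. Oprea, *Cohomologically symplectic spaces: toral actions and the Gottlieb group*, Trans. Amer. Math. Soc. 347 (1995), 261–288.

[M] G. D. Mostow, *On covariant fiberings of Klein spaces*, I and II, Amer. J. Math. 77 (1955), 247–278, and 84 (1962), 466–474.

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[S] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.

[St] U. Stammbach, *On the weak homological dimension of the group algebra of solvable groups*, J. London Math. Soc. (2) 2 (1970), 567–570.

[W] B. Wang, *Torsion points on the cohomology jump loci of compact Kähler manifolds*, Math. Res. Lett. 23 (2016), 545–563.
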